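\documentclass{amsart}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Cohomology of the groupoid of a local homeomorphism]
{A short computation of the cohomology of the groupoid of a local
homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simple proof of the theorem of Deaconu, Kumjian and Muhly that
determines the sheaf cohomology of the groupoid of a local homeomorphism
$\sigma$. The theorem and its long exact sequence both come from solving
the equation $f-\sigma^{*}f=g$ in an injective sheaf, which is done by a
one-line recursion. We also prove their identification of the twisted
groupoid C*-algebras with Cuntz-Pimsner algebras without using a gauge
action or a uniqueness theorem.
\end{abstract}

\maketitle

\section{Introduction}

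Fix a local homeomorphism $\sigma$ of a second countable, locally compact,
Hausdorff space $X$ into itself; it need not be onto. Its groupoid,
introduced in \cite{d}, is
\begin{equation*}
\Gamma=\{(x,k-l,y)\in X\times\mathbf{Z}\times X\mid k,l\geq0,\
\sigma^{k}(x)=\sigma^{l}(y)\}.
\end{equation*}
The element $(x,m,y)$ has range $x$ and source $y$, and
$(x,m,y)(y,n,z)=(x,m+n,z)$. Basic open sets are obtained by fixing $k$ and
$l$ and confining $x$ and $y$ to open subsets of $X$. In this topology
$\Gamma$ is \'etale: it is covered by open \emph{bisections}, that is, open
sets which $r$ and $s$ map homeomorphically onto open subsets of $X$. We
write
\begin{equation*}
c(x,m,y)=m,\qquad j(x)=(x,1,\sigma(x)).
\end{equation*}
Then $c$ is a continuous homomorphism and $j$ is a homeomorphism onto a
clopen subset of $\Gamma$. This subset generates $\Gamma$, since we may
always take $k,l\geq1$ and write
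\begin{equation}
(x,k-l,y)=j(x)\cdots j(\sigma^{k-1}(x))\,
j(\sigma^{l-1}(y))^{-1}\cdots j(y)^{-1}.  \label{generate}
\end{equation}

The main theorem of Deaconu, Kumjian and Muhly \cite[Theorem 2]{dkm} says
that, for every $\Gamma$-sheaf $A$ and every $n\geq0$, restriction of
cocycles to $j(X)$ induces an isomorphism
$Z_{\Gamma}^{n}(A)\simeq H^{n}(X,A)$, where the $Z_{\Gamma}^{n}$ are the
derived functors of the cocycle functor. It leads to a long exact sequence
that computes $H^{*}(\Gamma,A)$ from $H^{*}(X,A)$
\cite[Corollary 3]{dkm}. Their argument has three ingredients. The first
is that every section over $j(X)$ extends to a cocycle. The extension is
defined by means of (\ref{generate}), and one has to know that it is
independent of the factorization, that it is continuous, and that it
satisfies the cocycle identity. The second is Kumjian's construction of
flabby injective $\Gamma$-sheaves \cite[1.6]{k}. The third, needed for the
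corollary, is his exact sequence for general \'etale groupoids
\cite[3.7]{k}. We know of no simpler proof in the literature. For compact,
totally disconnected $X$, Steinberg \cite{st} has recently computed the
homology of $\Gamma$ from a short projective resolution, whose exactness he
checks on reduced words.

Our first purpose is to replace all three ingredients by a single
elementary lemma, proved in Section 2. Derived functors depend only on
injective coefficients, and for these there is no need to extend anything:
every section over $j(X)$ turns out to be the restriction of a
\emph{coboundary}. To see this we embed the sheaf in a sheaf of tails of
sequences, in which $f-\sigma^{*}f=g$ is solved by
$f_{n}=g_{n}+\sigma^{*}f_{n-1}$. The same embedding gives flabbiness, and
the same equation gives the long exact sequence. The extension of sections
to cocycles, which is the starting point of \cite{dkm}, comes out as the
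case $n=0$. Our auxiliary sheaf combines Godement's sheaf of discontinuous
sections \cite{g} with a shift in the manner of the Eilenberg swindle.
From \cite{dkm} we keep the identity (\ref{phid}) and the comparison of two
complexes along an injective resolution.

We then turn to the other theme of \cite{dkm}, that the $C^{*}$-algebra of
a twist over $\Gamma$ is a Cuntz-Pimsner algebra \cite[Theorem 7]{dkm}.
The proof there uses the gauge-invariant uniqueness theorem of \cite{fmr}
and a description of the compact operators on the correspondence as a
second twisted groupoid algebra. The result was extended to twisted
topological graphs by Kumjian and Li \cite{kl}; untwisted relatives are
found in \cite{rrs} and in \cite{m}, where universal properties are
compared. In Section 3, which is independent of Section 2, we show directly
that the natural map is a bijection between dense $*$-subalgebras. The
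device of compressing a homogeneous element into the coefficient algebra is
borrowed from the graded uniqueness theorems of ring theory; see \cite{co}
and \cite{cfhl} for algebraic counterparts. Section 4 has two examples.

\section{The Cohomology Calculation}

A $\Gamma$-sheaf is a sheaf $A$ of abelian groups over $X$ with a
continuous action of $\Gamma$ by isomorphisms of stalks,
$\gamma:A_{s(\gamma)}\rightarrow A_{r(\gamma)}$. A sequence of
$\Gamma$-sheaves is exact when it is exact on stalks. Let $S(A)$ be the
group of continuous sections of $A$ over $X$, and let $Z_{\Gamma}(A)$ be
the group of cocycles, that is, of continuous maps $h:\Gamma\rightarrow A$
with $h(\gamma)\in A_{r(\gamma)}$ and
$h(\gamma\gamma')=h(\gamma)+\gamma h(\gamma')$. There are three
homomorphisms, each natural in $A$:
\begin{align*}
d&:S(A)\rightarrow Z_{\Gamma}(A), &
(df)(\gamma)&=f(r(\gamma))-\gamma f(s(\gamma)), \\
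\varphi_{A}&:Z_{\Gamma}(A)\rightarrow S(A), &
(\varphi_{A}h)(x)&=h(j(x)), \\
\sigma^{*}&:S(A)\rightarrow S(A), &
(\sigma^{*}f)(x)&=j(x)f(\sigma(x)).
\end{align*}
Putting $\gamma=j(x)$ in the first formula, we get
\begin{equation}
\varphi_{A}d=1-\sigma^{*}.  \label{phid}
\end{equation}
The kernel of $d$ is the group $S_{\Gamma}(A)$ of invariant sections.

Let $A\rightarrow Q^{0}\rightarrow Q^{1}\rightarrow\cdots$ be a resolution
by injective $\Gamma$-sheaves. By definition \cite{k}, $H^{n}(\Gamma,A)$
and $Z_{\Gamma}^{n}(A)$ are the $n^{\mathrm{th}}$ cohomology groups of the
complexes $S_{\Gamma}(Q^{*})$ and $Z_{\Gamma}(Q^{*})$. A sheaf is
\emph{flabby} if each of its sections over an open set extends to $X$. The
only result we quote in this section is the textbook fact that, for any
resolution $F^{*}$ of $A$ by flabby sheaves, the cohomology of $S(F^{*})$
is $H^{*}(X,A)$ \cite[II.4.7]{g}.

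\begin{lemma}
\label{key}If $Q$ is an injective $\Gamma$-sheaf, then $Q$ is flabby and
$1-\sigma^{*}$ maps $S(Q)$ onto itself.
\end{lemma}

\begin{proof}
Both properties pass to direct summands, and $Q$ is a direct summand of any
$\Gamma$-sheaf that contains it. So it is enough to embed $Q$ in a
$\Gamma$-sheaf $F$ that has them.

Let $M_{x}$ be the group of sequences $(a_{n})_{n\geq0}$ in $Q_{x}$, modulo
those that are eventually zero. Since a class $[a_{n}]$ is determined by
its terms for large $n$, and $c$ is a homomorphism, $\Gamma$ acts on this
family of groups by
\begin{equation*}
\gamma\lbrack a_{n}]=[\gamma a_{n-c(\gamma)}].
\end{equation*}
For $U$ open, put $F(U)=\prod_{x\in U}M_{x}$. This is a sheaf, and it is
flabby because sections extend by zero. An open bisection $B$ acts
coordinatewise to give an isomorphism $F(s(B))\rightarrow F(r(B))$. These
isomorphisms respect restrictions and products of bisections, so they
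define an action of $\Gamma$ on germs, which is continuous because it
carries local sections to local sections. Sending $q\in Q(U)$ to the family
of constant sequences $[q(x),q(x),\dots]$, $x\in U$, embeds $Q$ in $F$. The
embedding is equivariant, as a shift does not change a constant sequence.

An element of $S(F)$ is represented by a sequence $(f_{n})$ of arbitrary,
possibly discontinuous, sections of $Q$ over $X$. The formula for
$\sigma^{*}$ makes sense for such sections and, since $c(j(x))=1$, we have
$\sigma^{*}[f_{n}]=[\sigma^{*}f_{n-1}]$. Given $[g_{n}]\in S(F)$, set
\begin{equation}
f_{0}=0,\qquad f_{n}=g_{n}+\sigma^{*}f_{n-1}\quad(n\geq1).
\label{recursion}
\end{equation}
Then $(1-\sigma^{*})[f_{n}]=[g_{n}]$.
\end{proof}

\begin{theorem}
\label{main}For every $\Gamma$-sheaf $A$ and every $n\geq0$, the natural
transformation $\varphi$ induces a natural isomorphism
$Z_{\Gamma}^{n}(A)\simeq H^{n}(X,A)$.
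\end{theorem}

\begin{proof}
Let $Q$ be injective. The zeros of a cocycle form a subgroupoid and $j(X)$
generates $\Gamma$, so $\varphi_{Q}$ is one-to-one. It is onto by
(\ref{phid}) and Lemma \ref{key}. Hence $\varphi$ is an isomorphism of
complexes $Z_{\Gamma}(Q^{*})\rightarrow S(Q^{*})$, natural in the injective
resolution $Q^{*}$ of $A$. The first complex has cohomology
$Z_{\Gamma}^{*}(A)$. The second has cohomology $H^{*}(X,A)$, since each
$Q^{i}$ is flabby.
\end{proof}

The functors $Z_{\Gamma}$ and $S$ are left exact, so the case $n=0$ says
that $\varphi_{A}$ itself is bijective for every $A$. This is
\cite[Lemma 1]{dkm}.

The elements $j(x)$ give an isomorphism, natural in $A$, of the pull-back
sheaf $\sigma^{-1}A$ with $A$. Pulling back along $\sigma$ therefore
defines an endomorphism of $H^{n}(X,A)$. Computing it with the flabby
resolutions $Q^{*}$ and $\sigma^{-1}Q^{*}\simeq Q^{*}$, we see that it is
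induced by the operator $\sigma^{*}$ on $S(Q^{*})$, and we denote it by the
same symbol.

\begin{corollary}
\label{les}For every $\Gamma$-sheaf $A$ there is a long exact sequence
\begin{gather*}
0\rightarrow H^{0}(\Gamma,A)\rightarrow H^{0}(X,A)
\overset{1-\sigma^{*}}{\longrightarrow}H^{0}(X,A)\rightarrow
H^{1}(\Gamma,A)\rightarrow\cdots \\
\rightarrow H^{n}(\Gamma,A)\rightarrow H^{n}(X,A)
\overset{1-\sigma^{*}}{\longrightarrow}H^{n}(X,A)\rightarrow
H^{n+1}(\Gamma,A)\rightarrow\cdots.
\end{gather*}
\end{corollary}

\begin{proof}
As $\varphi$ is one-to-one, (\ref{phid}) gives
$\ker(1-\sigma^{*})=\ker d$. By Lemma \ref{key}, then,
\begin{equation*}
0\rightarrow S_{\Gamma}(Q^{*})\rightarrow S(Q^{*})
\overset{1-\sigma^{*}}{\longrightarrow}S(Q^{*})\rightarrow0
\end{equation*}
is an exact sequence of complexes. Pass to cohomology.
\end{proof}

\section{Twists and Cuntz-Pimsner Algebras}

Let $\Lambda$ be a twist over $\Gamma$, that is, a central extension of
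$\Gamma$ by $X\times\mathbf{T}$, and let $T=j^{*}(\Lambda)$. This is a
principal circle bundle over $X$, with projection $t\mapsto\dot{t}$, and we
identify it with the part of $\Lambda$ over $j(X)$. In \cite{dkm} the
theorem below is stated for a twist $\Lambda_{T}$ built from $T$ so that
$j^{*}(\Lambda_{T})=T$. We treat an arbitrary twist, so that construction
plays no role here.

Write $C_{c}(\Gamma;\Lambda)$ for the space of $a\in C_{c}(\Lambda)$ with
$a(z\lambda)=za(\lambda)$ for $z\in\mathbf{T}$; supports are regarded as
subsets of $\Gamma$. It is a $*$-algebra under
\begin{equation*}
(ab)(\lambda)=\sum_{\mu}a(\mu)b(\mu^{-1}\lambda),\qquad
a^{*}(\lambda)=\overline{a(\lambda^{-1})},
\end{equation*}
where $\mu$ runs through one lift of each element of $\Gamma$ with range
$r(\lambda)$. The algebra $C^{*}(\Gamma;\Lambda)$ is its universal
completion: every $*$-homomorphism from $C_{c}(\Gamma;\Lambda)$ to a
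$C^{*}$-algebra extends to $C^{*}(\Gamma;\Lambda)$. (Over an \'etale
groupoid such homomorphisms are automatically continuous in the inductive
limit topology, so this is the completion used in \cite{dkm}; see \cite{r}
and \cite{si}.) Restriction to the units of $\Lambda$ identifies the
elements supported on $X$ isometrically with $C_{c}(X)$.

Let $E$ be the space of elements supported on $j(X)$, viewed as functions
on $T$. For $\xi,\eta\in E$ and $f\in C_{c}(X)$, the product formula gives
$f\xi,\xi f\in E$, $\xi^{*}\eta\in C_{c}(X)$, and
\begin{gather*}
(f\xi)(t)=f(\dot{t})\xi(t),\qquad(\xi f)(t)=\xi(t)f(\sigma(\dot{t})), \\
(\xi^{*}\eta)(x)=\sum_{\sigma(\dot{t})=x}\overline{\xi(t)}\eta(t),
\end{gather*}
with one term in the sum for each point of $\sigma^{-1}(x)$. These are the
module operations and the inner product with which $E$ is completed in
\cite{dkm} to form the correspondence $\mathcal{H}_{T}$ over $C_{0}(X)$.
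So the inclusions of $E$ and $C_{c}(X)$ extend by continuity to an
\emph{isometric covariant representation} $(V,\pi)$ of $\mathcal{H}_{T}$ in
$C^{*}(\Gamma;\Lambda)$. This means that $\pi$ is a $*$-homomorphism on
$C_{0}(X)$, that $V$ is a bimodule map on $\mathcal{H}_{T}$, and that
$V(\xi)^{*}V(\eta)=\pi(\langle\xi,\eta\rangle)$. Our $\pi$ is isometric,
hence faithful.

Let $L(f)$ denote left multiplication by $f$ on $\mathcal{H}_{T}$, and put
$\theta_{\xi,\eta}(\zeta)=\xi\langle\eta,\zeta\rangle$. Any isometric
covariant representation $(V,\pi)$ determines a $*$-homomorphism
$\pi^{(1)}$ on $K(\mathcal{H}_{T})$ with
$\pi^{(1)}(\theta_{\xi,\eta})=V(\xi)V(\eta)^{*}$. The \emph{Cuntz
condition} asks that $\pi^{(1)}(L(f))=\pi(f)$ whenever $L(f)$ is compact.
The (augmented) Cuntz-Pimsner algebra $\mathcal{O}_{\mathcal{H}_{T}}$ is
generated by a universal such representation $(V_{u},\pi_{u})$: it
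satisfies the Cuntz condition, and any $(V,\pi)$ that does so is its image
under a $*$-homomorphism $V\times\pi$ \cite{p}. The next lemma is a
standard use of partitions of unity (cf.\ \cite[Section 3]{kl}).

\begin{lemma}
\label{cuntz}For each $f\in C_{c}(X)$ there are finitely many
$\xi_{i},\eta_{i}\in E$ with $f=\sum\xi_{i}\eta_{i}^{*}$ and
$L(f)=\sum\theta_{\xi_{i},\eta_{i}}$. Consequently, our pair $(V,\pi)$
satisfies the Cuntz condition.
\end{lemma}

\begin{proof}
Cover the support of $f$ by finitely many open sets $U_{i}$ on which
$\sigma$ is one-to-one and $T$ is trivial. Choose nonnegative
$h_{i}\in C_{c}(U_{i})$ with sum $1$ on that support, and $\eta_{i}\in E$
with $|\eta_{i}(t)|^{2}=h_{i}(\dot{t})$. As $j(U_{i})$ is a bisection,
$\eta_{i}\eta_{i}^{*}=h_{i}$. With $\xi_{i}=f\eta_{i}$ we get
$f=\sum\xi_{i}\eta_{i}^{*}$, and so
$f\zeta=\sum\xi_{i}\langle\eta_{i},\zeta\rangle$ for $\zeta\in E$. Thus
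$L(f)$ is compact and $\pi^{(1)}(L(f))=\pi(f)$. Both conclusions extend to
$C_{0}(X)$ by continuity.
\end{proof}

\begin{theorem}
\label{CP}The map $\Phi=V\times\pi$ is an isomorphism of
$\mathcal{O}_{\mathcal{H}_{T}}$ onto $C^{*}(\Gamma;\Lambda)$.
\end{theorem}

\begin{proof}
A product of subspaces will mean the linear span of the products, with no
closure taken. Put $W_{0}=\pi_{u}(C_{c}(X))$ and $W_{k}=V_{u}(E)^{k}$ for
$k\geq1$. For $k,l\geq0$ we have
\begin{equation*}
W_{0}W_{k}=W_{k}=W_{k}W_{0},\qquad W_{k}^{*}W_{k+l}\subset W_{l},\qquad
W_{0}\subset W_{1}W_{1}^{*}.
\end{equation*}
The first relation holds because supports are compact, the second because
$\langle E,E\rangle\subset C_{c}(X)$, and the third by Lemma \ref{cuntz}
and the Cuntz condition for $(V_{u},\pi_{u})$. It follows that
$\mathcal{A}=\sum_{k,l}W_{k}W_{l}^{*}$ is a dense $*$-subalgebra of
$\mathcal{O}_{\mathcal{H}_{T}}$ and that
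\begin{equation}
W_{k}W_{l}^{*}=W_{k}W_{0}W_{l}^{*}\subset W_{k+1}W_{l+1}^{*}.
\label{nested}
\end{equation}
Also, $\Phi$ maps $W_{k}W_{l}^{*}$ to elements of $C_{c}(\Gamma;\Lambda)$
supported on $c^{-1}(k-l)$. It suffices to show that
$\Phi:\mathcal{A}\rightarrow C_{c}(\Gamma;\Lambda)$ is bijective. Indeed,
its inverse then extends to $C^{*}(\Gamma;\Lambda)$, and by density the
extension is inverse to $\Phi$.

Suppose $a\in\mathcal{A}$ and $\Phi(a)=0$. By (\ref{nested}), $a$ is a sum
of elements of spaces $W_{k}W_{l}^{*}$ with distinct values of $k-l$. Their
images have disjoint supports, so each image is zero, and we may assume
$a\in W_{k}W_{l}^{*}$. Then $W_{k}^{*}aW_{l}$ lies in $W_{0}$, where $\Phi$
is one-to-one, and is therefore zero. Hence
$a^{*}aa^{*}\in W_{l}(W_{k}^{*}aW_{l})W_{k}^{*}=\{0\}$, so
$(a^{*}a)^{2}=0$ and $a=0$.

For surjectivity, factor a given $\gamma\in\Gamma$ as in (\ref{generate}).
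For each factor choose an element of $E$ or $E^{*}$ that is nonzero there
and is supported in a bisection. The product $b$ of these elements lies in
$\Phi(\mathcal{A})$, and the set $B$ where $b\neq0$ is an open bisection
containing $\gamma$. If $e\in C_{c}(\Gamma;\Lambda)$ is supported in $B$,
then $e/b=h\circ r$ on $B$ for some $h\in C_{c}(r(B))$, so
$e=hb\in\Phi(\mathcal{A})$. By a partition of unity, such elements $e$ span
$C_{c}(\Gamma;\Lambda)$ as $\gamma$ varies.
\end{proof}

\section{Examples}

We close with two illustrations of the method of Section 2.\bigskip

\noindent\textbf{Example 1} The sheaf $F$ in the proof of Lemma \ref{key}
can be formed from any $\Gamma$-sheaf. Take the constant sheaf $\mathbf{Z}$
and its cocycle $c$, for which $\varphi_{\mathbf{Z}}c=1$. If $\sigma$ has a
periodic point, $c$ is not a coboundary. In $F$, however, the recursion
(\ref{recursion}) with $g_{n}=1$ gives $f=[0,1,2,\dots]$, and
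\begin{equation*}
(df)(\gamma)=[n]-[n-c(\gamma)]=[c(\gamma),c(\gamma),\dots].
\end{equation*}
When $X$ is a point, $\Gamma=\mathbf{Z}$, and Lemma \ref{key} is the
familiar fact that injective $\mathbf{Z}[t,t^{-1}]$-modules are divisible
by $1-t$.\bigskip

\noindent\textbf{Example 2} Suppose $\sigma$ is defined only on an open set
$D\subset X$, as happens for the shift on the boundary path space of a
topological graph \cite{kl}. Define $\Gamma$ as before, using those $k$ and
$l$ for which $\sigma^{k}(x)$ and $\sigma^{l}(y)$ exist. It is generated by
$j(D)$ and the units, so $\varphi_{A}:Z_{\Gamma}(A)\rightarrow A(D)$ is
one-to-one, and $\varphi_{A}df=f|_{D}-\sigma^{*}f$. Use (\ref{recursion})
on $D$ and put $f_{n}=0$ off $D$. The proof of Lemma \ref{key} then shows
that an injective $Q$ is flabby and that $\varphi_{Q}d$ maps $S(Q)$ onto
$Q(D)$. Flabby sheaves remain flabby on $D$, so the proof of Theorem
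\ref{main} gives
\begin{equation*}
Z_{\Gamma}^{n}(A)\simeq H^{n}(D,A),\qquad n\geq0.
\end{equation*}
For $n=1$, compare the relation between twists and circle bundles over $D$
in \cite[Section 6]{kl}.

\end{document}
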